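\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cond}{cond}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The Radjavi--Williams conjecture and selfadjointness in Krein spaces}
\\[6mm]
{\small\textbf{Abstract: Radjavi and Williams conjectured in 1969 that an invertible Hilbert space operator which is similar to its adjoint is a product of two selfadjoint operators or, equivalently, is selfadjoint for some Krein space inner product. We disprove this conjecture. We also determine exactly which conditions on the spectrum of the operator, or on the essential numerical range of the similarity, make the assertion true, and we find the exact exponential rate at which it degenerates for matrices.}}
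\end{flushleft}

\section{Introduction}

Let $A$ be a bounded linear operator on a complex Hilbert space $(\mc H,(.,.))$. The Krein space inner products which induce the topology of $\mc H$ are the forms $(X.,.)$ with $X$ selfadjoint and boundedly invertible, and $A$ is selfadjoint for such a form precisely if $XA=A^*X$. For invertible $A$ the existence of such an $X$ means that $A$ is a product of two selfadjoint operators. An obvious necessary condition is that $A$ is similar to its adjoint, i.e.
\begin{equation}\label{sim}
SA=A^*S
\end{equation}
for some boundedly invertible $S$, which need not be selfadjoint.

For matrices this condition is also sufficient; see \cite{Ca} and \cite{RW}. Radjavi and Williams conjectured in \cite{RW} that it is sufficient for every invertible operator on a Hilbert space; cf.\ \cite{Wu} for the surrounding factorization problems. The same question arose later in mathematical physics, where the two properties are called pseudo-Hermiticity and weak pseudo-Hermiticity; see \cite{So} and \cite{Mo}.

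In infinite dimensions positive answers are known under additional assumptions. The case of a unitary $S$ was settled in \cite{RW}. If $0$ lies outside the closure of the numerical range of $S$, then $A$ is even similar to a selfadjoint operator on $\mc H$; see \cite{Wi}. According to \cite{Mo}, a suitable $X$ exists whenever the spectrum of $(S^*)^{-1}S$ omits a point of the unit circle. To our knowledge the conjecture itself has remained undecided.

We show that the conjecture is false. There is a quasinilpotent trace class operator $A$ satisfying \eqref{sim} such that every selfadjoint solution $X$ of $XA=A^*X$ has a non-trivial kernel. Thus $I+A$ is a counterexample, and $\|S\|\,\|S^{-1}\|$ can be taken as close to $1$ as we please (Theorem \ref{main}). On the other hand, the conjecture becomes true if one requires that $0$ is not an interior point of the essential numerical range of $S$ (Theorem \ref{positive}). No weaker condition on this set suffices. Finally, for $n\times n$ matrices and similarities with condition number at most $\kappa>1$, the best selfadjoint $X$ has, in the worst case, condition number $\kappa^{n/2}$ up to factors polynomial in $n$ (Theorem \ref{rate}). This yields a second counterexample, which has simple positive eigenvalues and a complete system of eigenvectors.

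The construction in Section 3 is modelled on Kaltenb\"ack's spectral theorem for definitizable normal operators \cite{Ka}, which builds on \cite{KP}. There a sum of two Hermitian forms is used to define an auxiliary Hilbert space $\mc V$ and an embedding $T$ of $\mc V$ into the given space. Operators are moved to $\mc V$ by $\Theta(C)=T^{-1}CT$. In $\mc V$ a spectral measure $E$ is available, and functions of the given operator are obtained as a polynomial part plus a term $T\int g\,dE\;T^*$. The forms $(S.,.)$ which we have to deal with are not Hermitian, so we adapt this scheme and prove all that we need of it.

In Section 3 we build $\mc V$ from $Q+cP^2$, where $P$ and $Q$ are real linear combinations of $\RE S$ and $\IM S$. We then obtain $X^{-1}$ as $T\int g\,dE\;T^*$ plus a small remainder. It is essential that $g$ may jump, so that it changes its sign without becoming small. The examples in Sections 4 and 5 are written in similar notation. There we start instead from a unitary operator $Z$ on $\mc V$, and we choose the embedding so that no jump is possible. Each selfadjoint $X$ with $XA=A^*X$ then gives rise to a continuous real function $h$ on the unit circle with $h(-z)=-h(z)$. Such a function has a zero, and this zero makes $X$ degenerate.

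\section{Intertwining operators and embeddings}

Operators are bounded and linear unless stated otherwise, and invertible means boundedly invertible. The symbol $^*$ always refers to Hilbert space adjoints. We write $\cond S:=\|S\|\,\|S^{-1}\|$, and denote the unit circle by $\bb T$ and the commutant of an operator $Z$ by $\{Z\}'$.

\begin{definition}
For $A\in B(\mc H)$ we set
\[
\mc I(A):=\{X\in B(\mc H): XA=A^*X\}\,.
\]
We call $A$ \emph{Krein selfadjoint} if $\mc I(A)$ contains an invertible selfadjoint operator.
\end{definition}

The set $\mc I(A)$ is a strongly closed linear space which contains $X^*$ together with $X$, and $\mc I(A+\lambda)=\mc I(A)$ for $\lambda\in\bb R$. If $S\in\mc I(A)$ is invertible, then $S^{-1}\in\mc I(A^*)$, and $S^{-1}X$ commutes with $A$ for every $X\in\mc I(A)$. The following reformulation is well known.

\begin{lemma}\label{product}
An invertible operator $A$ is Krein selfadjoint if and only if it is a product of two selfadjoint operators.
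\end{lemma}
\begin{proof}
If $X\in\mc I(A)$ is selfadjoint and invertible, then $XA$ is selfadjoint and $A=X^{-1}(XA)$. Conversely, let $A=YX$ with selfadjoint $X,Y$. As $A$ is invertible, $X$ is bounded below and hence invertible. Moreover, $XA=XYX=A^*X$.
\end{proof}

\begin{remark}\label{blocks}
Assume that $A_2$ has a total set of eigenvectors whose eigenvalues are not eigenvalues of $A_1^*$. Then every $X\in\mc I(A_1\oplus A_2)$ is block diagonal. Indeed, its corner $X_{12}$ satisfies $X_{12}A_2=A_1^*X_{12}$ and therefore annihilates these eigenvectors. The same argument for $X^*$ gives $X_{21}=0$.
\end{remark}

For the rest of this section let $S\in B(\mc H)$ be invertible, let $\mc V$ be a Hilbert space, and let $T:\mc V\to\mc H$ be injective. We assume that
\begin{equation}\label{emb}
ST=S^*TZ^2 \quad\text{and}\quad T^*ST=ZF
\end{equation}
for a unitary $Z\in B(\mc V)$ and a selfadjoint $F\in\{Z\}'$. In analogy with \cite{Ka} and \cite{KP} we define
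\[
\Theta(C):=T^{-1}CT,\qquad \Xi(D):=TZ^*DT^*S
\]
for $C\in B(\mc H)$ with $C(\ran T)\subseteq\ran T$, and for $D\in\{Z\}'$. Here $T^*S$ is the adjoint of $T$ with respect to the form $(S.,.)$. The first relation in \eqref{emb} says that $\Theta$ turns $(S^*)^{-1}S$ into the unitary operator $Z^2$.

\begin{lemma}\label{xi}
For $D,D_1,D_2\in\{Z\}'$ we have
\[
\Theta(\Xi(D))=DF,\qquad \Xi(D_1)\,\Xi(D_2)=\Xi(D_1FD_2)\,.
\]
If $D$ is selfadjoint, then $S\in\mc I(\Xi(D))$.
\end{lemma}
\begin{proof}
The second relation in \eqref{emb} gives $\Xi(D)T=TZ^*DZF=TDF$. Both formulas follow from this. For selfadjoint $D$ the first relation in \eqref{emb} yields
\[
S\,\Xi(D)=S^*TZ^2Z^*DT^*S=(S^*TDZT^*)\,S=\Xi(D)^*S\,.\qedhere
\]
\end{proof}

\section{Constructing Krein space inner products}

The next result produces an invertible selfadjoint element of $\mc I(A)$ from two selfadjoint elements, neither of which has to be invertible.

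\begin{proposition}\label{cut}
Let $P,Q\in\mc I(A)$ be selfadjoint, and assume that $G:=Q+cP^2$ is positive and invertible for some $c>0$. Then $A$ is Krein selfadjoint.
\end{proposition}
\begin{proof}
Let $\mc V$ be the space $\mc H$ provided with the Hilbert space inner product $(G.,.)$, and let $T:\mc V\to\mc H$ be the identity mapping. Then $T^*GT=I$ and $\|T^{-1}\|^2=\|G\|$. Denote by $E$ the spectral measure of the selfadjoint operator $T^*PT$ on $\mc V$, and fix $\beta>\|T^*PT\|$. For real $t\neq0$ we have
\[
R_t^0:=(P+itG)^{-1}=T\int\frac{dE(\lambda)}{\lambda+it}\;T^*\,.
\]
In particular, $\|tR_t^0\|\le\|T\|^2$. Hence the operators $R^0_tP=I-itR_t^0G$ and $PR_t^0=I-itGR_t^0$ have norm at most $M:=1+\|T\|^2\|G\|$. We choose $\delta\in(0,\beta]$ so small that
\begin{equation}\label{delta}
2cM\|P\|\,\delta\le1\quad\text{and}\quad 2cM^2\beta\|G\|\,\delta<1\,.
\end{equation}

Let $0<|t|\le\delta$. By \eqref{delta} we have $\|tcPR_t^0P\|\le\frac12$. Multiplying out shows that $P+itQ=(P+itG)-itcP^2$ has the two-sided inverse
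\[
R_t:=R_t^0+itc\,R_t^0P\,\big(I-itc\,PR_t^0P\big)^{-1}PR_t^0\,.
\]
Consequently,
\begin{equation}\label{remainder}
\|R_t-R_t^0\|\le2cM^2|t|\,.
\end{equation}
From $P+itQ\in\mc I(A)$ we get $R_t\in\mc I(A^*)$. Since $R_t^*=R_{-t}$, the operators
\[
Y_\epsilon:=\int_\epsilon^\delta(R_t+R_{-t})\,dt+\frac{i\epsilon}{2}(R_\epsilon-R_{-\epsilon}),\qquad 0<\epsilon<\delta,
\]
are selfadjoint elements of $\mc I(A^*)$. The same expression formed with $R^0$ in place of $R$ equals $T\int g_\epsilon\,dE\;T^*$, where
\[
g_\epsilon(\lambda)=\int_\epsilon^\delta\frac{2\lambda}{\lambda^2+t^2}\,dt+\frac{\epsilon^2}{\lambda^2+\epsilon^2}\,.
\]
These functions are bounded in modulus by $\pi+1$. For $\epsilon\to0$ they converge pointwise to the function $g$ given by $g(0)=1$ and $g(\lambda)=2\arctan(\delta/\lambda)$, $\lambda\ne0$. Together with \eqref{remainder} this shows that $Y_\epsilon$ converges strongly to
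\begin{equation}\label{Y}
Y:=T\int g\,dE\;T^*+\int_{-\delta}^{\delta}(R_t-R_t^0)\,dt\,.
\end{equation}
Thus $Y$ is a selfadjoint element of $\mc I(A^*)$.

On $[-\beta,\beta]$ we have $|g|\ge\delta/\beta$. Therefore, the first summand in \eqref{Y} has an inverse of norm at most $\beta\|G\|/\delta$. By \eqref{remainder} the second summand has norm at most $2cM^2\delta^2$. According to \eqref{delta}, $Y$ is invertible, and $Y^{-1}\in\mc I(A)$ is the required operator.
\end{proof}

\begin{remark}
The assumption of Proposition \ref{cut} is the analogue, for the pencil $P-\lambda Q$ at $\lambda=0$, of the notion of a point of positive type from \cite{LMM}. Integrals of the resolvent along a vertical line are familiar from Veseli\'c's criterion for the regularity of critical points; see \cite{Ve} and \cite[Section 2.1]{CDT}.
\end{remark}

\begin{lemma}\label{generic}
Let $S$ be invertible, and assume that the negative part of $Q:=\RE S$ is compact. Set $P_\lambda:=\IM S-\lambda Q$. Then for all but countably many $\lambda\in\bb R$ there exists $c>0$ such that $Q+cP_\lambda^2$ is positive and invertible.
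\end{lemma}
\begin{proof}
Write $Q=Q_+-Q_-$ with $Q_\pm\ge0$ and $Q_-$ compact, and note that
\begin{equation}\label{Sdec}
S=(1+i\lambda)Q+iP_\lambda\,.
\end{equation}
Let $\Lambda$ be the set of those real $\lambda$ for which no suitable $c$ exists. For $\lambda\in\Lambda$ there are unit vectors $x_n$ with
\[
(Qx_n,x_n)+n\|P_\lambda x_n\|^2\le\tfrac1n\,.
\]
Hence $P_\lambda x_n\to0$. After passing to a subsequence, $x_n$ converges weakly to some $y_\lambda\in\ker P_\lambda$. As $Q_-$ is compact, $(Qy_\lambda,y_\lambda)\le\liminf(Qx_n,x_n)\le0$. If $y_\lambda$ were zero, we would get $Q_-x_n\to0$, then $(Q_+x_n,x_n)\to0$, and thus $Qx_n\to0$. By \eqref{Sdec} this would give $Sx_n\to0$, which is impossible. So $y_\lambda\ne0$.

For $\lambda,\mu\in\Lambda$ we have
\[
\lambda(Qy_\lambda,y_\mu)=((\IM S)y_\lambda,y_\mu)=\mu(Qy_\lambda,y_\mu)\,,
\]
so that $(Qy_\lambda,y_\mu)=0$ for $\lambda\neq\mu$. Consequently, $(Q_+y,y)\le(Q_-y,y)$ for all $y$ in the closed linear span $\mc M$ of the vectors $y_\lambda$. It follows that $Q$ maps weak null sequences in $\mc M$ to null sequences, i.e.\ $Q|_{\mc M}$ is compact.

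By \eqref{Sdec} we have $S^{-1}Qy_\lambda=(1+i\lambda)^{-1}y_\lambda$. Thus $S^{-1}Q|_{\mc M}$ is a compact operator on $\mc M$ having all the numbers $(1+i\lambda)^{-1}$, $\lambda\in\Lambda$, as eigenvalues. Hence $\Lambda$ is countable.
\end{proof}

For infinite dimensional $\mc H$ the essential numerical range $W_e(S)$ is the set of values which the states of the Calkin algebra take at the class of $S$. It is compact and convex, contains the essential spectrum, and is contained in the closure of the numerical range; see \cite{FSW}.

\begin{theorem}\label{positive}
An operator $A$ on an infinite dimensional Hilbert space is Krein selfadjoint if and only if $SA=A^*S$ for an invertible $S$ such that $0$ is not an interior point of $W_e(S)$.
\end{theorem}
\begin{proof}
For selfadjoint $S$ we have $W_e(S)\subseteq\bb R$, which proves necessity. Conversely, let $S$ be as stated. Since $W_e(S)$ is convex, we can multiply $S$ by a unimodular constant and assume that $W_e(S)$ lies in the closed right half plane. Then the class of $\RE S$ in the Calkin algebra is positive, so the negative part of $\RE S$ is compact. The operators $Q$ and $P_\lambda$ from Lemma \ref{generic} belong to $\mc I(A)$, and Proposition \ref{cut} applies for a suitable $\lambda$.
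\end{proof}

There is also an elementary sufficient condition in terms of $A$.

\begin{lemma}\label{nonreal}
If $A$ is similar to $A^*$ and $\sigma(A)\cap\bb R=\emptyset$, then $A$ is Krein selfadjoint.
\end{lemma}
\begin{proof}
Let $\Pi_\pm$ be the Riesz projections of $A$ for the upper and the lower half plane. The corresponding projections of $A^*$ are $\Pi_\mp^*$. For an invertible $S\in\mc I(A)$ we therefore have $S\Pi_\pm=\Pi_\mp^*S$ and $S^*\Pi_\pm=\Pi_\mp^*S^*$. Hence $X:=S\Pi_++S^*\Pi_-\in\mc I(A)$ is selfadjoint. It maps $\ran\Pi_\pm$ bijectively onto $\ran\Pi_\mp^*$ and is thus invertible.
\end{proof}

\section{The counterexample}

Throughout this section $r>1$ is fixed. On $\ell^2(\bb Z)$ we consider the weighted shift $B$ and the vectors $b(w)$, $w\in\bb T$, given by
\[
(Bx)_k:=r^{|k+1|-|k|}\,x_{k+1},\qquad b(w)_k:=r^{-|k|}w^k\,.
\]
Then $\|B\|=\|B^{-1}\|=r$ and $Bb(w)=w\,b(w)$. Moreover, $b$ is norm continuous and has no zeros.

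For $j\ge1$ let $\mc V_j$ be a Hilbert space with orthonormal basis $e_{j,0},\dots,e_{j,j}$. We define $J_j,N_j\in B(\mc V_j)$ by
\[
J_je_{j,k}:=e_{j,j-k},\qquad N_je_{j,k}:=e_{j,k-1}\quad(e_{j,-1}:=0)\,.
\]
The operators $J_j$ and $N_jJ_j$ are selfadjoint, and
\begin{equation}\label{jordan}
J_j^2=I,\qquad N_j^{j+1}=0,\qquad N_j^jJ_j=(.,e_{j,0})\,e_{j,0}\,.
\end{equation}
Choose a sequence $(z_j)_{j\ge1}$ in $\bb T$ which accumulates at every point of $\bb T$, and set
\[
\mc V:=\bigoplus_{j\geq 1}\mc V_j,\qquad Z:=\bigoplus_{j\geq 1} z_jI,\qquad J:=\bigoplus_{j\geq 1} J_j,\qquad F:=\bigoplus_{j\geq 1}16^{-j}J_j\,.
\]
On $\mc H:=\ell^2(\bb Z)\oplus\ell^2(\bb Z)\oplus\mc V$ we define $S$ by
\[
S(x;y;v):=(y;Bx;ZJv),\quad\text{so that}\quad S^*(x;y;v)=(B^*y;x;Z^*Jv)\,.
\]
Clearly, $\|S\|=\|S^{-1}\|=r$. The embedding $T:\mc V\to\mc H$ is given by
\[
Tv:=2^{-j}\big((v,e_{j,0})\,b(z_j^2);\,0;\,2^{-j}v\big),\qquad v\in\mc V_j\,.
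\]
Its restriction to $\mc V_j$ has rank $j+1$ and norm $O(2^{-j})$. Hence $T$ is of trace class. Its third component shows that it is injective. For $v\in\mc V_j$ we have
\[
STv=2^{-j}\big(0;\,z_j^2\,(v,e_{j,0})\,b(z_j^2);\,2^{-j}z_jJ_jv\big)=z_j^2\,S^*Tv\,.
\]
Only the third components contribute to $(STv,Tv')$, $v,v'\in\mc V$, which gives $T^*ST=ZF$. Thus \eqref{emb} is satisfied.

We shall need the vectors and the rank one operators
\[
x(z):=(b(z^2);0;0),\qquad K(z):=\bar z\,\big(.,S^*x(z)\big)\,x(z),\qquad z\in\bb T\,.
\]

\begin{lemma}\label{powers}
There exists a quasinilpotent trace class operator $A$ on $\mc H$ with $S\in\mc I(A)$ such that every $K(z)$, $z\in\bb T$, is a norm limit of positive multiples of powers of $A$.
\end{lemma}
\begin{proof}
We extend operators on $\mc V_j$ by zero to all of $\mc V$ and set $M_j:=\Xi(N_jJ_j)$. Then $\|M_j\|=O(4^{-j})$. Lemma \ref{xi} yields $M_jM_k=0$ for $j\ne k$, and
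\[
M_j^n=16^{-j(n-1)}\,\Xi(N_j^nJ_j),\qquad n\ge1\,.
\]
By \eqref{jordan} we get $M_j^{j+1}=0$ and $M_j^j=\gamma_jK_j$, where $\gamma_j:=16^{-j(j-1)}4^{-j}$ and
\[
K_j:=\bar z_j\,(.,S^*x_j)\,x_j,\qquad x_j:=2^jTe_{j,0}=\big(b(z_j^2);0;2^{-j}e_{j,0}\big)\,.
\]
Choose $\eta_1,\eta_2,\ldots\in(0,1]$ recursively such that
\[
\eta_k^j\,\|M_k^j\|\le2^{-k}\,\eta_j^j\,\gamma_j\quad\text{for all}\quad 1\le j<k\,,
\]
and define
\[
A:=\Xi\Big(\bigoplus_{j\ge1}\eta_jN_jJ_j\Big)=\sum_{j\ge1}\eta_jM_j\,.
\]
This operator is of trace class because $T$ is, and $S\in\mc I(A)$ by Lemma \ref{xi}. The partial sums of the series are nilpotent, commute with $A$, and converge to $A$ in norm. Hence $A$ is quasinilpotent.

From $A^j=\sum_{k\ge j}\eta_k^jM_k^j$ and the choice of the $\eta_k$ we obtain
\[
\big\|(\eta_j^j\gamma_j)^{-1}A^j-K_j\big\|\le2^{-j}\,.
\]
Given $z\in\bb T$, take a subsequence along which $z_j\to z$. Along this subsequence $x_j\to x(z)$, and therefore $K_j\to K(z)$ in norm.
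\end{proof}

From now on $A$ denotes the operator from Lemma \ref{powers}.

\begin{proposition}\label{symbol}
For every $X\in\mc I(A)$ there is a unique function $h_X:\bb T\to\bb C$ with
\begin{equation}\label{symb}
Xx(z)=z\,h_X(z)\,S^*x(z),\qquad z\in\bb T\,.
\end{equation}
It is continuous and satisfies $h_X(-z)=-h_X(z)$ and $h_{X^*}=\overline{h_X}$.
\end{proposition}
\begin{proof}
We have $XA^j=(A^j)^*X$ for all $j$. By Lemma \ref{powers} this implies $XK(z)=K(z)^*X$. With $x:=x(z)$ and $y:=S^*x\ne0$ the latter equation reads
\[
\bar z\,(.,y)\,Xx=z\,(.,X^*x)\,y\,.
\]
Hence $Xx=zhy$ for a unique $h\in\bb C$. Inserting this we get $X^*x=z\bar hy$. This proves \eqref{symb} and $h_{X^*}=\overline{h_X}$. The other two assertions follow from
\[
h_X(z)=\bar z\,\frac{(Xx(z),S^*x(z))}{\|S^*x(z)\|^2}\,,
\]
since $x(.)$ is continuous and $x(-z)=x(z)$.
\end{proof}

\begin{theorem}\label{main}
For every $r>1$ there exist a quasinilpotent trace class operator $A$ and an invertible operator $S$ on a separable Hilbert space such that
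\[
SA=A^*S,\qquad\|S\|=\|S^{-1}\|=r\,,
\]
and such that no selfadjoint $X$ with $XA=A^*X$ is injective. In particular, $I+A$ is invertible and similar to its adjoint, but is not a product of two selfadjoint operators.
\end{theorem}
\begin{proof}
Take $S$ and $A$ as above, and let $X\in\mc I(A)$ be selfadjoint. By Proposition \ref{symbol} the function $h_X$ is real and continuous on $\bb T$, with $h_X(-1)=-h_X(1)$. Thus it has a zero $z_0$, and \eqref{symb} gives $Xx(z_0)=0$. The last assertion follows from $\mc I(I+A)=\mc I(A)$ and Lemma \ref{product}.
\end{proof}

\begin{remark}
The obstruction is the absence of a continuous square root on $\bb T$. It was used by Halmos, Lumer and Sch\"affer \cite{HLS} to exhibit invertible operators without square roots. The device of placing prescribed operators in the closure of the normalized powers of a single operator is known from Wogen's work \cite{Wo}.
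\end{remark}

The conjecture cannot be saved by passing to a quasisimilar operator, or to an odd multiple.

\begin{corollary}
The operator $A$ from Lemma \ref{powers} has the following properties.
\begin{enumerate}[$(i)$]
\item There is no injective operator $Y$ from $\mc H$ onto a dense subspace of a Krein space $(\mc K,[.,.])$ such that $YA=A_1Y$ for a selfadjoint operator $A_1$ on $\mc K$.
\item The orthogonal sum of $n$ copies of $I+A$ is a product of two selfadjoint operators if and only if $n$ is even.
\end{enumerate}
\end{corollary}
\begin{proof}
Given $Y$ as in $(i)$, the relation $(Xx,y)=[Yx,Yy]$ would define an injective selfadjoint $X\in\mc I(A)$.

The operator $\big(\begin{smallmatrix}0&S^*\\ S&0\end{smallmatrix}\big)\in\mc I(A\oplus A)$ is selfadjoint and invertible. By Lemma \ref{product} this settles the case of even $n$. Let $n$ be odd, and let $X=(X_{kl})_{k,l=1}^n$ be a selfadjoint element of $\mc I(A\oplus\dots\oplus A)$. Then $X_{kl}\in\mc I(A)$. By Proposition \ref{symbol} the matrices $h(z):=(h_{X_{kl}}(z))_{k,l=1}^n$ are Hermitian, and $\det h$ is real, continuous and odd. Hence $h(z_0)\xi=0$ for some $z_0\in\bb T$ and some $\xi\in\bb C^n\setminus\{0\}$. By \eqref{symb}, $X$ annihilates $(\xi_l\,x(z_0))_{l=1}^n$.
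\end{proof}

Next we show that Theorem \ref{positive} and Lemma \ref{nonreal} are sharp.

\begin{corollary}
Let $W,\Sigma\subseteq\bb C$ be non-empty and compact, where $W$ is convex and $\Sigma$ is symmetric with respect to $\bb R$.
\begin{enumerate}[$(i)$]
\item There is an operator $A'$ which is not Krein selfadjoint, although $\mc I(A')$ contains an invertible $S'$ with $W_e(S')=W$, if and only if $0$ is an interior point of $W$.
\item There is an operator with spectrum $\Sigma$ which is similar to its adjoint, but not Krein selfadjoint, if and only if $\Sigma\cap\bb R\neq\emptyset$.
\end{enumerate}
\end{corollary}
\begin{proof}
The two conditions are necessary by Theorem \ref{positive} and Lemma \ref{nonreal}.

Assume that $W$ contains a disc $\{|z|\le\epsilon r\}$ with $\epsilon>0$. Let $S_1$ be a diagonal operator whose eigenvalues have infinite multiplicity and form a dense subset of $\partial W$. Then $S':=\epsilon S\oplus S_1$ is invertible. Its numerical range lies in $W$ and its essential spectrum contains $\partial W$, so $W_e(S')=W$. For $A':=(I+A)\oplus2I$ we have $S'\in\mc I(A')$. By Remark \ref{blocks} and Theorem \ref{main}, $A'$ is not Krein selfadjoint.

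Now assume that $\lambda\in\Sigma\cap\bb R$. Let $D$ be a diagonal operator whose eigenvalues form a dense subset of $\Sigma\setminus\{\lambda\}$; it is omitted if this set is empty. The operator $(\lambda+A)\oplus(D\oplus D^*)$ has spectrum $\Sigma$ and is similar to its adjoint. Again by Remark \ref{blocks} and Theorem \ref{main}, it is not Krein selfadjoint.
\end{proof}

\section{Growth with the dimension}

In this section $A$ denotes a general operator again. Although the conjecture is true for matrices, it does not hold uniformly in the dimension.

\begin{definition}
For $n\ge1$ and $\kappa>1$ let $c_n(\kappa)$ be the supremum of
\[
\inf\{\cond X: X\in\mc I(A)\ \text{selfadjoint and invertible}\}
\]
over all $A\in B(\bb C^n)$ for which $\mc I(A)$ contains an invertible $S$ with $\cond S\le\kappa$.
\end{definition}

\begin{lemma}\label{upper}
We have $c_n(\kappa)\le(n+1)^2\,\kappa^{(n+5)/2}$.
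\end{lemma}
\begin{proof}
Let $S\in\mc I(A)$ with $\cond S\le\kappa$. Then $U:=(S^*)^{-1}S$ satisfies $\|U^{\pm1}\|\le\kappa$. Put $d:=\lceil n/2\rceil$. Let $f(w)=\sum_{|k|\le d}f_kw^k$ be a multiple of $w^{-d}\det(w-U)$, normalized such that $\max_{\bb T}|f|=f(\zeta)=1$ for some $\zeta\in\bb T$. Then $|f_k|\le1$, and $f(U)=0$ by the Cayley--Hamilton theorem. In
\[
g(w):=\frac{1-f(w)}{\zeta-w}=\sum_{|k|\le d}f_k\,\frac{\zeta^k-w^k}{\zeta-w}
\]
the $k$-th quotient is a sum of $|k|$ monomials with unimodular coefficients and exponents in $[-d,d]$. Therefore, $\zeta-U$ has the inverse $g(U)$, and $\|g(U)\|\le d(d+1)\kappa^d$.

With $z^2=\zeta$, the operator $X:=i(\bar zS-zS^*)=i\bar zS^*(U-\zeta)$ is a selfadjoint element of $\mc I(A)$. It is invertible, and
\[
\cond X\le\kappa\,(\kappa+1)\,d(d+1)\,\kappa^d\le(n+1)^2\,\kappa^{(n+5)/2}\,.\qedhere
\]
\end{proof}

For the lower estimate let $n=2\ell+1$ with $\ell\ge1$, and let $r:=\sqrt\kappa$. We take $\mc V=\mc H=\bb C^n$ with the standard basis $e_k$, where indices are read modulo $n$. We set
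\[
Ze_k:=e_{k+1},\qquad Te_k:=t_ke_k,\qquad S:=T^{-1}ZT^{-1},
\]
where $t_k:=r^{(-1)^k(k-\ell)}$ for $k=0,\dots,2\ell$. Then \eqref{emb} holds with $F=I$. Since $t_kt_{k+1}=r^{-(-1)^k}$ for $0\le k<2\ell$ and $t_{2\ell}t_0=1$, the operator $S$ is a cyclic shift with weights $r$, $r^{-1}$ and $1$. Hence
\begin{equation}\label{Snorm}
\|S\|=\|S^{-1}\|=r,\qquad\|S-Z\|\le r-1\,.
\end{equation}
The eigenvalues of $Z$ are the $n$-th roots of unity, and they are simple. Let $E$ be the spectral measure of $Z$.

\begin{proposition}\label{lower}
Let $g:\sigma(Z)\to\bb R$ be injective, and let $A:=\Xi(\int g\,dE)$. Then $S\in\mc I(A)$, the eigenvalues of $A$ are the values of $g$, and every invertible selfadjoint $X\in\mc I(A)$ satisfies
\[
\cond X\ge\frac{\kappa^{\ell-1}}{3n}\,.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{xi} we have $S\in\mc I(A)$ and $\Theta(A)=\int g\,dE$, which gives the first two assertions. The operator $C:=S^{-1}X$ commutes with $A$. As $\Theta(A)$ has simple eigenvalues, $\Theta(C)$ and $\Theta(C^{-1})$ are functions of $Z$. Because $n$ is odd, the operators $Z^{2j}$, $|j|\le\ell$, run through all powers of $Z$. Thus $\Theta(C)=p(Z^2)$ and $\Theta(C^{-1})=q(Z^2)$ with Laurent polynomials
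\[
p(w)=\sum_{|j|\le\ell}p_jw^j,\qquad q(w)=\sum_{|j|\le\ell}q_jw^j\,.
\]

The numbers $\rho_j:=t_{2j}/t_0$ equal $r^{2j}$ for $0\le j\le\ell$, and $r^{2|j|-1}$ for $-\ell\le j<0$. From $Ce_0=Tp(Z^2)T^{-1}e_0=\sum_jp_j\rho_je_{2j}$ and the corresponding formula for $C^{-1}$ we obtain
\begin{equation}\label{decay}
|p_\ell|\le r^{-2\ell}\|C\|,\quad\sum_j|p_j|\rho_j\le\sqrt n\,\|C\|,\quad\sum_j|q_j|\rho_j\le\sqrt n\,\|C^{-1}\|\,.
\end{equation}

Since $X$ is selfadjoint, so is
\[
T^*XT=T^*ST\,\Theta(C)=Zp(Z^2)=p_\ell I+\sum_{j=-\ell}^{\ell-1}p_jZ^{2j+1}\,.
\]
The exponents $0,\pm1,\pm3,\dots,\pm(2\ell-1)$ are distinct modulo $n$. Hence $p_{-j-1}=\overline{p_j}$ for $-\ell\le j\le\ell-1$. Consequently,
\[
h(z):=zp(z^2)-p_\ell z^n=\sum_{j=-\ell}^{\ell-1}p_jz^{2j+1}
\]
is real and odd on all of $\bb T$, and so has a zero $z_0\in\bb T$. For $w_0:=z_0^2$ we get $|p(w_0)|=|p_\ell|$. In view of \eqref{decay} and $\rho_j\geq 1$ this yields
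\begin{equation}\label{small}
|p(w_0)q(w_0)|\le\sqrt n\;r^{-2\ell}\cond C\,.
\end{equation}

On the other hand, $pq=1$ at the $n$-th roots of unity. In $p(w)q(w)=\sum_{j,k}p_jq_kw^{j+k}$ replace each exponent by its representative modulo $n$ in $[-\ell,\ell]$. The resulting Laurent polynomial still equals $1$ at $n=2\ell+1$ points, and is therefore identically $1$. Only terms with $|j+k|>\ell$ have been changed, and for these $\rho_j\rho_k\ge r^{2|j|+2|k|-2}\ge r^{2\ell}$. By \eqref{decay},
\[
|1-p(w_0)q(w_0)|\le2\sum_{|j+k|>\ell}|p_j|\,|q_k|\le2n\,r^{-2\ell}\cond C\,.
\]
Adding \eqref{small} we arrive at $1\le3n\,\kappa^{-\ell}\cond C\le3n\,\kappa^{1-\ell}\cond X$.
\end{proof}

\begin{theorem}\label{rate}
For $\kappa>1$ and $n\ge3$ we have
\[
\frac{\kappa^{(n-4)/2}}{3n}\le c_n(\kappa)\le(n+1)^2\,\kappa^{(n+5)/2}\,.
\]
In particular, $\lim_{n\to\infty}c_n(\kappa)^{1/n}=\sqrt\kappa$.
\end{theorem}
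\begin{proof}
The upper estimate is Lemma \ref{upper}. For odd $n$ the lower estimate follows from \eqref{Snorm} and Proposition \ref{lower}. For even $n$ take $A$ and $S$ as in that proposition for the dimension $n-1$, and pass to $A\oplus\lambda$ and $S\oplus1$ with a real $\lambda\notin\sigma(A)$. Then $\cond(S\oplus 1)=\kappa$. By Remark \ref{blocks} every invertible selfadjoint $X\in\mc I(A\oplus\lambda)$ is block diagonal, and its condition number is at least that of its first block.
\end{proof}

\begin{corollary}\label{second}
There exists a trace class operator $A$ with the following properties.
\begin{enumerate}[$(i)$]
\item All eigenvalues of $A$ are positive and algebraically simple, and the eigenvectors of $A$, as well as those of $A^*$, are total.
\item $SA=A^*S$ for an invertible $S$ which is the sum of a unitary and a compact operator.
\item $A$ is not Krein selfadjoint.
\end{enumerate}
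\end{corollary}
\begin{proof}
For $\nu\ge1$ let $A_\nu$, $S_\nu$, $Z_\nu$ be as in Proposition \ref{lower} with $\ell=\nu^2$ and $\kappa=e^{1/\nu}$. We choose the functions $g$ positive, with pairwise disjoint ranges, and so small that $A_\nu$ has trace norm at most $2^{-\nu}$. Then $A:=\bigoplus A_\nu$ satisfies $(i)$. By \eqref{Snorm}, $S:=\bigoplus S_\nu$ is invertible and $S-\bigoplus Z_\nu$ is compact, which gives $(ii)$.

According to Remark \ref{blocks}, every $X\in\mc I(A)$ is block diagonal. If $X$ were selfadjoint and invertible, Proposition \ref{lower} would give
\[
\cond X\ge\frac{e^{\nu-1/\nu}}{3(2\nu^2+1)}\quad\text{for all }\nu\,,
\]
which is absurd.
\end{proof}

\begin{remark}
The operator $A$ from Corollary \ref{second} is injective and has dense range. Hence $H:=A^{-1}$ is a closed, densely defined, unbounded operator with compact resolvent, simple positive eigenvalues and a complete system of eigenvectors. It satisfies $SHS^{-1}=H^*$, whereas $XHX^{-1}=H^*$ holds for no bounded, boundedly invertible, selfadjoint $X$. So weak pseudo-Hermiticity is strictly weaker than pseudo-Hermiticity even for such operators, which answers the question in the title of \cite{Mo}.
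\end{remark}

\end{document}
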